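\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}{\endinnercustomtheorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
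\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\varepsilon}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Ad}{Ad}

\title[Self-testing embezzlement and infinite factors]{Device-independent self-testing of exact embezzlement and of infinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exact entanglement embezzlement can be self-tested without trusting either player's register. For every entangled state $\varphi\in\bC^d\otimes\bC^d$ we give a Bell inequality, with four questions for one player and seven for the other, whose optimal commuting operator model is unique and exactly embezzles $\varphi$. This was known only for a maximally entangled pair of qubits. We then determine which infinite factors a self-test can certify. Every infinite factor with separable predual is the observable algebra of a model that is self-tested up to complex conjugation, in a Bell scenario of bounded size. The conjugation can be dropped if and only if the factor has an involutive $*$-anti-automorphism. In particular, every approximately finite-dimensional factor of Type $\III_\lambda$, $0\le\lambda\le1$, is self-tested.
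\end{abstract}

\maketitle

\section{Introduction}

Two parties who share a suitable catalyst can entangle a pair of registers by local operations alone and leave the catalyst as they found it. Let $\varphi=\sum_{i=0}^{d-1}\alpha_ie_i\otimes e_i$ be a unit vector, with $d\ge2$ and all $\alpha_i>0$. An \textbf{exact embezzlement protocol} for $\varphi$ consists of a von Neumann algebra $\cM$, a unit vector $\xi$, and contractions $R\in M_d\otimes\cM$ and $T\in\cM'\otimes M_d$ with
\begin{equation}\label{eq:emb}
(R\otimes I_d)(I_d\otimes T)(e_0\otimes\xi\otimes e_0)=\sum_{i=0}^{d-1}\alpha_i\,e_i\otimes\xi\otimes e_i.
\end{equation}
Van Dam and Hayden \cite{VH03} achieved this approximately in finite dimensions. Exact protocols exist for commuting operators but not in tensor product models \cite{CLP17}, and embezzlement is closely tied to the classification of Type $\III$ factors \cite{LSWW24}.

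Harris \cite{Har26} proved that \eqref{eq:emb} has essentially one solution. After a compression, the first columns of $R$ and $T$ come from two copies of the Cuntz algebra $\cO_d$, and $\xi$ induces a uniquely determined state on $\cO_d\otimes\cO_d$. Each copy generates an approximately finite-dimensional (AFD) factor of Type $\III_\lambda$, the \textbf{minimal embezzling factor} for $\varphi$. Only countably many $\lambda$ occur, all algebraic and non-zero. This theorem trusts the two registers, since its hypothesis is an equation between vectors rather than a list of observed probabilities.

A device-independent statement assumes only the probabilities. A \textbf{model} consists of a unit vector $\psi$ in a Hilbert space, finitely many POVMs $(A^x_a)_a$ for Alice, and finitely many POVMs $(B^y_b)_b$ for Bob that commute with Alice's. Its \textbf{correlation} is the array $\la A^x_aB^y_b\psi,\psi\ra$. Its \textbf{state} is the function $w\mapsto\la w\psi,\psi\ra$ on all words $w$ in these operators. The state determines the model on the cyclic subspace of $\psi$, and a player's \textbf{observable algebra} is the von Neumann algebra that the player's operators generate there. Following \cite{PSZZ24}, a model is \textbf{self-tested} if every model with the same correlation has the same state.

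The closest earlier result is due to Paddock and Schmidt \cite{PS26}. They combined Harris's theorem with a variant of Coladangelo's game \cite{Col20} to self-test exact embezzlement of $(e_0\otimes e_0+e_1\otimes e_1)/\sqrt2$, which certifies the AFD factor of Type $\III_{1/2}$. They asked whether games can self-test embezzlement of other states, and so certify other factors. Our first theorem answers this for every state. A \textbf{Bell operator} is a real linear combination of the products $A^x_aB^y_b$; equivalently, it is a nonlocal game with real scores.

\begin{customtheorem}{\ref{thm:game}}
For every $\varphi$ there is a Bell operator $W_\varphi$, with four questions for Alice, seven for Bob and at most $d+2$ answers, that is positive in every model. Models with $\la W_\varphi\psi,\psi\ra=0$ exist, and they all have the same state. In each of them, polynomials in the measurement operators form an exact embezzlement protocol for $\varphi$, and both observable algebras are isomorphic to the minimal embezzling factor for $\varphi$.
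\end{customtheorem}

This still reaches only countably many factors, and one would like to reach all infinite ones. There is one obstruction. Passing to the conjugate Hilbert space preserves the correlation, conjugates the state, and replaces each observable algebra by its opposite. We say that a model with state $s$ is \textbf{self-tested up to conjugation} if every model with the same correlation has as its state a convex combination of $s$ and $\bar s$ (compare \cite{MM11}). Our main theorem says that nothing else stands in the way.

\begin{customtheorem}{\ref{thm:main}}
There is an integer $n_0$ with the following property. Let $\cF$ be an infinite factor with separable predual.
\begin{enumerate}
\item There is a projective model with at most $n_0$ questions and answers that is self-tested up to conjugation, in which Alice's observable algebra is isomorphic to $\cF$, Bob's is its commutant, and the vector is cyclic for both.
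\item If $\cF$ has an involutive $*$-anti-automorphism, this model can be chosen to be self-tested. If it has none, $\cF$ is not the observable algebra of any self-tested model.
\end{enumerate}
\end{customtheorem}

Thus the factors excluded in \cite{Har26}, those of Type $\III_0$ and of Type $\III_\lambda$ with $\lambda$ transcendental, can all be certified, as can factors that are not AFD. Part (1) is optimal, because some factors are not anti-isomorphic to themselves \cite{Co75}.

Several ingredients come from earlier work. Our basic test is a multi-outcome relative of the tilted CHSH inequality and its sum-of-squares decomposition \cite{AMP12,BP15}. Running two-dimensional tests along a path is the method of \cite{CGS17}, and of \cite{CS20} for an infinite path. Obtaining Cuntz isometries from two tests that share a projection is the idea of \cite{Col20,PS26}. Section \ref{sec:rigid} uses zero probabilities as in Hardy's paradox \cite{Hardy93}, and Gleason's theorem for non-signalling boxes as in \cite{BBBEW10}. Its treatment of Type $\III_0$ imitates Jewett's construction of uniquely ergodic models \cite{Jew70}. Replacing infinitely many relations by finitely many is in the spirit of Higman's embedding theorem \cite{Hig61}, with a real number in place of an algorithm.

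Some questions remain open. Theorem \ref{thm:main} produces a correlation rather than a Bell operator, its constant $n_0$ is very large, and we prove no quantitative robustness. We also do not treat Type $\mathrm{II}_1$ factors, which admit no embezzlement. An observable algebra is finitely generated, and this has recently been announced for all such factors with separable predual \cite{OAI26}, but our construction needs a tensor factor $\cB(\ell^2)$.

Section \ref{sec:edge} sets up the basic test, and Section \ref{sec:game} applies it to embezzlement. Section \ref{sec:rigid} characterizes each factor by countably many linear conditions on projections. Section \ref{sec:contexts} shows how to enforce consistency between different measurements of one player. Section \ref{sec:main} compresses the countable list into a finite one and proves Theorem \ref{thm:main}.

\section{Standard models and the edge test}\label{sec:edge}

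In this section we reduce to models with a cyclic and separating vector, and construct a Bell operator that certifies a partial isometry. Inner products are linear in the first variable, $E_{ij}$ are matrix units, and an \textbf{effect} is an operator between $0$ and $1$.

A model is \textbf{standard} if Alice's effects lie in a von Neumann algebra $\cN$, Bob's lie in $\cN'$, and $\psi$ is cyclic and separating for $\cN$. We use two facts without comment: a positive operator with expectation zero annihilates $\psi$, and in a standard model an element of $\cN$ or $\cN'$ that annihilates $\psi$ is zero. For commuting effects put $\dis(A,B)=A(1-B)+(1-A)B\ge0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $T$ is an effect, and $e$ and $eTe$ are projections, then $T$ commutes with $e$.
\item In a standard model, let $A\in\cN$ and $B\in\cN'$ be effects with $\dis(A,B)\psi=0$. Then $A$ and $B$ are projections and $A\psi=B\psi$. We call them \textbf{synchronized}.
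\item Every model has a compression that is standard and has the same correlation. If the compression is projective, it also has the same state.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $eT(1-e)Te=eT^2e-eTe\le0$. For (2), $A\psi=AB\psi=B\psi$, so $A^2\psi=A\psi$ and $B^2\psi=B\psi$.

For (3), let $\cN$ be generated by Alice's effects. As in \cite{Har26}, let $P\in\cN$ and $P'\in\cN'$ be the supports of the two marginals of $\psi$, and put $Q=PP'$. Then $\psi$ is cyclic for $Q\cN Q$ and for its commutant $Q\cN'Q$. For $A\in\cN$ and $B\in\cN'$ we have $\la AQB\psi,\psi\ra=\la P'ABP\psi,\psi\ra=\la AB\psi,\psi\ra$. If the compressed effects are projections, then $Q$ commutes with the original ones by (1).
\end{proof}

The \textbf{edge test} uses the following data, which may be coarse-grainings of larger measurements. Alice has a POVM $(p,q,1-p-q)$ and Bob has a POVM $(p',q',1-p'-q')$. Alice has a second POVM consisting of $\Pi_\perp$ and finitely many $\Pi_o$, where each $o$ carries a real number $t_o\ne0$. Bob has two further POVMs $(F^\pm_1,F^\pm_{-1},F^\pm_0)$. Put $B_\pm=F^\pm_1-F^\pm_{-1}$ and $S_\pm=F^\pm_1+F^\pm_{-1}$, so that $B_\pm^2\le S_\pm$ by the Schwarz inequality. Fix $\vartheta\in(0,\pi/2)$ with $|1-t_o^2|\tan\vartheta<2|t_o|$ for all $o$.

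\begin{lemma}\label{lem:edge}
There is a Bell operator $W$ in these data that is positive in every model. In a standard model, $W\psi=0$ if and only if the following hold.
\begin{enumerate}
\item $p,q$ are synchronized with $p',q'$, and $\Pi_\perp=1-p-q$.
\item $S_\pm=p'+q'$ and $B_\pm=\cos\vartheta\,(p'-q')\pm\sin\vartheta\,(v+v^*)$, where $v\in\cN'$ is a partial isometry from $p'$ onto $q'$.
\item $\Pi_o(v^*-t_op')\psi=0$ for all $o$.
\end{enumerate}
If there are just two outcomes $o=\pm$, with $t_\pm=\pm t$ and $t>0$, then (3) may be replaced by
\begin{enumerate}
\item[(3$'$)] $\Pi_\pm=\frac12(p+q\pm(u+u^*))$ and $q\psi=t\,uvp\psi$, where $u\in\cN$ is a partial isometry from $p$ onto $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=(B_++B_-)/(2\cos\vartheta)$ and $X=(B_+-B_-)/(2\sin\vartheta)$. Define $a_o,b_o$ by
\[
H_o:=\frac{1-t_o^2}{1+t_o^2}Z+\frac{2t_o}{1+t_o^2}X=a_oB_++b_oB_-.
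\]
The choice of $\vartheta$ says that $a_ob_o<0$. For real $m,a,b$ with $ab\neq0$, let
\[
L(m,a,b)=|ab|^{-1}\big(m^2-2m(aB_++bB_-)+a^2S_++b^2S_-\big).
\]
Then $L(m,a,b)+\operatorname{sgn}(ab)(B_+B_-+B_-B_+)$ equals the positive operator
\begin{equation}\label{eq:sos}
|ab|^{-1}\big((m-aB_+-bB_-)^2+a^2(S_+-B_+^2)+b^2(S_--B_-^2)\big).
\end{equation}
With $c=1/(2\cos\vartheta)$, define
\begin{align*}
W={}&\dis(p,p')+\dis(q,q')+\dis(p+q,S_+)+\dis(p+q,S_-)\\
&+pL(1,c,c)+qL(-1,c,c)+(1-p-q)L(0,c,c)\\
&+\Pi_\perp L(0,1,-1)+\textstyle\sum_o\Pi_oL(1,a_o,b_o).
\end{align*}
We have $ab>0$ throughout the second line and $ab<0$ throughout the third, and Alice's effects sum to $1$ in each. The anticommutators therefore cancel, and each $L$ may be replaced by \eqref{eq:sos}. So $W$ is a sum of positive terms.

Suppose $W\psi=0$ in a standard model. The first line gives the synchronization and $S_\pm=p'+q'=:e'$. The second gives $B_\pm^2=e'$ and $Z\psi=(p-q)\psi$, so $Z=p'-q'$. Since $B_\pm=\cos\vartheta\,Z\pm\sin\vartheta\,X$, it follows that $ZX+XZ=0$ and $X^2=e'$. This is (2), with $v=Xp'$. The third line gives $H_o\Pi_o\psi=\Pi_o\psi$ and $X\Pi_\perp\psi=0$. The fixed vectors of $H_o$ are the vectors $\zeta+t_ov\zeta$ with $\zeta=p'\zeta$. This proves (3), and also $\Pi_\perp\psi=(1-e')\psi$, which completes (1). Conversely, (1)--(3) make every term vanish on $\psi$.

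In the two-outcome case put $A=\Pi_+-\Pi_-$. The sum and difference of the equations (3) give
\begin{equation}\label{eq:mirror}
Ap\psi=t^{-1}v^*q\psi,\qquad Aq\psi=t\,vp\psi.
\end{equation}
Hence $Ap=qAp$, $Aq=pAq$ and $A^2=p+q$, so (3$'$) holds with $u=Ap$. The converse is a direct substitution.
\end{proof}

\section{Self-testing embezzlement of an arbitrary state}\label{sec:game}

We now combine edge tests to produce Cuntz isometries. We use the following results of Harris \cite[Theorem 3.4, Lemma 4.8, Theorem 4.9]{Har26}. Let $V_i$ and $W_j$ generate the two factors of $\cO_d\otimes\cO_d$. There is exactly one state taking the value $\delta_{ij}\alpha_i$ at each $V_iW_j$. In its GNS representation, the $V_i$ and the $W_j$ generate mutual commutants, and the GNS vector $\xi$ is cyclic for both. Each of these algebras is the minimal embezzling factor for $\varphi$. Since $\sum_i\alpha_iV_iW_i$ is an isometry with expectation $1$,
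\begin{equation}\label{eq:cuntz}
\xi=\textstyle\sum_i\alpha_iV_iW_i\xi.
\end{equation}

\begin{theorem}\label{thm:game}
For every $\varphi$ there is a Bell operator $W_\varphi$, with four questions for Alice, seven for Bob and at most $d+2$ answers, that is positive in every model. Models with $\la W_\varphi\psi,\psi\ra=0$ exist, and they all have the same state. In each of them, polynomials in the measurement operators form an exact embezzlement protocol for $\varphi$, and both observable algebras are isomorphic to the minimal embezzling factor for $\varphi$.
\end{theorem}

\begin{proof}
Each player has a question with answers $-1,0,\dots,d-1$, and we write $p_i$ and $p_i'$ for its effects. Put $\alpha_{-1}=1$. We use $d+1$ two-outcome edge tests, with a common small $\vartheta$:
\begin{itemize}
\item for $0\le i\le d-1$, the test with $(p,q,t)=(p_{i-1},p_i,\alpha_i/\alpha_{i-1})$;
\item the test with $(p,q,t)=(p_{-1},1-p_{-1},1)$.
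\end{itemize}
Split them into three groups: even $i$, odd $i$, and the last test. For each group Alice has one question and Bob has two. An answer to any of these is either a test in the group together with a sign, or a null answer. Each test sees only its own two answers and treats the rest as $\perp$ or $0$. Let $W_\varphi$ be the sum of the $d+1$ operators from Lemma \ref{lem:edge}.

To attain the value zero, take $\psi=2^{-1/2}(e_0\otimes e_0+e_1\otimes e_1)\otimes\xi$ and put
\begin{equation}\label{eq:ideal}
p_{-1}=E_{00}\otimes1,\qquad u=E_{10}\otimes1,\qquad u_i=E_{10}\otimes V_i,\qquad p_i=u_iu_i^*.
\end{equation}
Define $p_i',v,v_i$ in the same way from the second qubit and the $W_i$. By \eqref{eq:cuntz},
\begin{equation}\label{eq:relations}
p_i\psi=p_i'\psi=\alpha_iu_iv_ip_{-1}\psi,\qquad(1-p_{-1})\psi=uvp_{-1}\psi.
\end{equation}
Set $u_{-1}=p_{-1}$ and $v_{-1}=p_{-1}'$. The partial isometries $u_iu_{i-1}^*$, $v_iv_{i-1}^*$ and $u$, $v$ then define measurements by (2) and (3$'$) of Lemma \ref{lem:edge}. The tests in one group have orthogonal supports, so these fit together, and $W_\varphi\psi=0$.

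Now take any standard model with $W_\varphi\psi=0$. The last test supplies $u$ and $v$. Composing the partial isometries of the other tests gives $u_i$ from $p_{-1}$ onto $p_i$, and $v_i$ from $p'_{-1}$ onto $p'_i$, and \eqref{eq:relations} holds. The operators $V_i=u^*u_i$ and $W_i=v^*v_i$ are commuting families of Cuntz isometries on the range of $p_{-1}p_{-1}'$. Applying $u^*v^*$ to \eqref{eq:relations} shows that the unit vector $\xi=\sqrt2\,p_{-1}\psi$ satisfies \eqref{eq:cuntz}. Hence $V_i^*W_j^*\xi=\delta_{ij}\alpha_i\xi$. This is \eqref{eq:emb} for $R=\sum_iE_{i0}\otimes V_i^*$ and $T=\sum_jW_j^*\otimes E_{j0}$, and it shows that $\xi$ induces Harris's state.

With respect to the matrix units generated by $u$ and $v$, the vector $\psi$ and all the effects have the form given in and after \eqref{eq:ideal}. So the model is projective and has the same state as our example. Lemma \ref{lem:basic}(3) extends this to all models. Each observable algebra is $M_2$ tensored with the minimal embezzling factor, which is of Type $\III$ and absorbs $M_2$.
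\end{proof}

\section{Rigid systems of projections}\label{sec:rigid}

In this section we characterize an arbitrary infinite factor by countably many conditions of two kinds: three projections sum to $1$, or a joint probability is zero.

Let $\cM$ have separable predual and a cyclic and separating unit vector $\xi\in\cH$. Write $J$ for the modular conjugation, and $\omega,\omega'$ for the marginals of $\xi$ on $\cM,\cM'$. We refer to \cite{Ta03} for modular theory. A \textbf{real structure} is a conjugate-linear $*$-automorphism $\gamma$ with $\gamma^2=\mathrm{id}$. This is the same thing as an involutive $*$-anti-automorphism $a\mapsto\gamma(a^*)$. If $\omega$ is invariant, meaning $\omega\circ\gamma=\bar\omega$, then $a\xi\mapsto\gamma(a)\xi$ is an antiunitary commuting with $J$. It extends $\gamma$ to $\cM'$.

\begin{definition}
A \textbf{system} in $\cM$ is a set $\cP$ of projections that contains $0$ and is closed under $P\mapsto1-P$. The \textbf{full system} consists of all projections.
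\begin{enumerate}
\item A function $\mu:\cP\to[0,\infty)$ is \textbf{additive} if $\mu(P_1)+\mu(P_2)+\mu(P_3)=\mu(1)$ whenever $P_1+P_2+P_3=1$.
\item A \textbf{box} on $\cP$ is a function $s:\cP\times J\cP J\to[0,1]$, additive in each variable, with $s(1,1)=1$ and with $s(P,Q)=0$ whenever $PQ\xi=0$. An example is $s_\xi(P,Q)=\la PQ\xi,\xi\ra$.
\item $P\in\cP$ is \textbf{pinned} if there are $Q_0,Q_1\in J\cP J$ with $Q_0+Q_1$ invertible and $PQ_0\xi=(1-P)Q_1\xi=0$.
\item $\cP$ is \textbf{saturated} if every additive function extends to a positive functional on $C^*(\cP)$, and every self-adjoint element of $C^*(\cP)$ is a norm limit of real combinations of mutually orthogonal members of $\cP$.
\item $\cP$ is \textbf{rigid} if it is countable and saturated, the real span of its pinned members is strongly dense in the self-adjoint part of $\cM$, and $s_\xi$ is its only box.
\end{enumerate}
\end{definition}

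Assume from now on that $\cM$ has no Type $\mathrm I_2$ summand. The Mackey--Gleason theorem \cite{BW92} says that every additive function on the full system extends uniquely to a positive functional on $\cM$. So a box on the full system extends to a bilinear form on $\cM\times\cM'$ that is non-negative on pairs of positive operators. Passing to support projections shows that $s(a,b)=0$ whenever $a,b\ge0$ and $ab\xi=0$.

We also use the following consequence of Tychonoff's theorem, which we call \textbf{compactness}. If a strict inequality involving finitely many values holds for all boxes on the full system, then it holds for all boxes on some finite system. The same is true for additive functions with $\mu(1)=1$.

\begin{lemma}\label{lem:sat}
Every countable set of projections lies in a countable saturated system, which can be taken invariant under a given real structure. Increasing unions of saturated systems, and their images under unital $*$-homomorphisms, are saturated.
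\end{lemma}

\begin{proof}
Repeat the following enlargements countably often. Add complements and images under the real structure. Add the spectral projections, for rational intervals, of a countable dense set of self-adjoint elements of the $C^*$-algebra generated so far. For each rational combination $a=\sum t_iP_i$ and each $m$, use compactness to add a finite system on which every additive $\mu$ with $\mu(1)=1$ satisfies $|\sum t_i\mu(P_i)|<\|a\|+1/m$. On the resulting system an additive function extends linearly with norm $\mu(1)$, hence positively.

The claim about unions is clear. Let $\pi$ be a unital $*$-homomorphism, let $\mu$ be additive on $\pi(\cP)$, and let $\tilde\mu$ be the positive extension of $\mu\circ\pi$. Suppose $a=a^*\in\ker\pi$ and $\|a-\sum t_iP_i\|<\ee$ with the $P_i$ orthogonal. Then $|t_i|<\ee$ whenever $\pi(P_i)\ne0$, so $|\tilde\mu(a)|\le2\ee\mu(1)$. Thus $\tilde\mu$ factors through $\pi$. The approximation property passes to the image because self-adjoint elements lift.
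\end{proof}

Call a projection $P\in\cM$ \textbf{tame} if $P\xi=\beta\xi$ for some $\beta\in\cM'$. Projections that are entire for the modular group are tame.

\begin{lemma}\label{lem:hardy}
A tame projection $P$ is pinned in the full system, and every box on that system satisfies
\[
s(P,b)=s(1,b\beta)=s(1,\beta^*b),\qquad b\in\cM'.
\]
\end{lemma}

\begin{proof}
We have $\beta^2\xi=P\beta\xi=\beta\xi$, so $\beta$ is idempotent. Let $Q_0$ and $Q_1$ be the range projections of $1-\beta^*$ and $\beta^*$. Their ranges add up to $\cH$, so $Q_0+Q_1$ is invertible. Since $Q_0\beta=Q_1(1-\beta)=0$, they pin $P$, and $\beta=(Q_0+Q_1)^{-1}Q_1$.

The positive functionals $s(P,\cdot)$ and $s(1-P,\cdot)$ vanish at $Q_0$ and $Q_1$ respectively. By the Cauchy--Schwarz inequality, $s(P,b(Q_0+Q_1))=s(P,bQ_1)=s(1,bQ_1)$. This gives the first equality, and taking adjoints gives the second.
\end{proof}

We first treat Type $\III_\lambda$ with $\lambda>0$, where the full system already has only one box.

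\begin{proposition}\label{prop:lambda}
Let $\cF$ be a factor of Type $\III_\lambda$, $0<\lambda\le1$. Then $\cM=M_2\otimes\cF\otimes\cB(\ell^2)$ has a faithful normal state for which the tame projections are strongly dense among all projections, and $s_\xi$ is the only box on the full system. If $\cF$ has a real structure, the state can be taken invariant under a real structure of $\cM$.
\end{proposition}

\begin{proof}
Put $\cM_1=\cF\otimes\cB(\ell^2)$, in standard form. By \cite{CHS85}, the unitary orbits of any two normal states of $\cM_1$ are at distance at most $2(1-\sqrt\lambda)/(1+\sqrt\lambda)$. Choose $c\in(0,1)$ so that $2-2c$ exceeds this number. We claim that for any unit vectors $\zeta,\zeta'$ there are contractions $a\in\cM_1$ and $b\in\cM_1'$ with $\la ab\zeta,\zeta'\ra\ge c$. Partial isometries in $\cM_1'$ move both vectors into the natural cone. There, the Powers--St{\o}rmer inequality \cite[Lemma 2.9]{Haa75} gives a unitary $u\in\cM_1$ with $\|uJuJ\zeta-\zeta'\|^2\le2-2c$, which proves the claim.

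Fix $r\in(1-c^2,1)$. Give $\cM_1$ the product of a faithful normal state of $\cF$ and the diagonal state with weights $(1-r)r^k$. Let $\xi_1$ be its vector, and put $p_k=1\otimes E_{kk}$. Give $M_2$ its trace, so that $\xi=2^{-1/2}(e_0\otimes e_0+e_1\otimes e_1)\otimes\xi_1$. In the real case, take the state of $\cF$ invariant and use entrywise conjugation on the matrix factors.

\textbf{Step 1.} There is a constant $C$ such that every vector $\zeta$ equals $ab\xi_1$ for some $a\in\cM_1$ and $b\in\cM_1'$ with $\|a\|\|b\|\le C\|\zeta\|$. Put $\zeta_0=\zeta$ and
\[
\zeta_{k+1}=\zeta_k-t_ka_kb_kp_k\xi_1,\qquad t_k=c\|\zeta_k\|/\|p_k\xi_1\|.
\]
By the claim, the contractions $a_k,b_k$ can be chosen so that $\|\zeta_{k+1}\|^2\le(1-c^2)\|\zeta_k\|^2$. Since $r>1-c^2$, we get $\sum t_k\le C\|\zeta\|$. Take $a=\sum t_k^{1/2}a_kp_k$ and $b=\sum t_k^{1/2}b_kJp_kJ$. Both have squared norm at most $\sum t_k$, and $ab\xi_1=\sum t_ka_kb_kp_k\xi_1=\zeta$.

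\textbf{Step 2.} Let $s$ be a box and put $f=s(1,\cdot)$. We show that $f\le4C^2\omega'$. Given $x\in\cM_1'$, write $x\xi_1=ab\xi_1$ with $\|a\|\le1$ and $\|b\|\le C\|x\xi_1\|$. Define
\[
R_\pm=E_{00}\otimes1\pm E_{01}\otimes a\in\cM,\qquad T_\pm=E_{00}\otimes x\mp E_{01}\otimes b\in\cM'.
\]
Then $R_\pm T_\pm\xi=0$, so the positive functional $f_\pm=s(R_\pm^*R_\pm,\cdot)$ vanishes at $T_\pm^*T_\pm$. By the Cauchy--Schwarz inequality,
\[
f_\pm(E_{00}\otimes x^*x)=f_\pm(E_{11}\otimes b^*b)\le\|b\|^2f_\pm(1).
\]
Now $R_+^*R_++R_-^*R_-$ lies between $2E_{00}\otimes1$ and $2$, and $s(E_{11}\otimes1,E_{00}\otimes x^*x)=0$. Summing over the sign gives $f(E_{00}\otimes x^*x)\le\|b\|^2\le2C^2\omega'(E_{00}\otimes x^*x)$. The same holds with $E_{11}$. A positive $2\times2$ operator matrix is at most twice its diagonal, so $f\le4C^2\omega'$. By symmetry, $s(\cdot,1)\le4C^2\omega$.

\textbf{Step 3.} Every projection other than $0$ and $1$ has the form $e^{ih}(E_{00}\otimes1)e^{-ih}$ with $h=h^*\in\cM$, because $\cM$ is a Type $\III$ factor. Approximating $h$ strongly by a bounded sequence of entire self-adjoint elements shows that tame projections are dense.

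By Step 2, $f(b)=\la zb\xi,\xi\ra$ for some positive $z\in\cM$. For tame $P$, Lemma \ref{lem:hardy} reads $\la bzP\xi,\xi\ra=\la bPz\xi,\xi\ra$ for all $b\in\cM'$. So $z$ commutes with every tame projection, and $z=1$. The same lemma now gives $s(P,b)=\la Pb\xi,\xi\ra$ for tame $P$. Each $s(\cdot,Q)$ is normal by Step 2, so $s=s_\xi$.
\end{proof}

For the remaining types we exhaust a corner of the factor by finite algebras. We say that a state on a finite von Neumann algebra has \textbf{bounded density} if it equals $\tau(h\,\cdot)$, where $\tau$ is a faithful normal finite trace and $h$ is bounded and invertible.

\begin{lemma}\label{lem:finite}
Suppose $\cM$ is finite and $\omega$ has bounded density. Then all projections are tame. Define $D(P,Q)$ in the center of $\cM$ by $\omega(zD(P,Q))=\la zPQ\xi,\xi\ra$ for central $z$. Every box on the full system has the form $\rho(D(P,Q))$ for some state $\rho$ of the center.
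\end{lemma}

\begin{proof}
Take $\cH=L^2(\cM,\tau)$ and $\xi=k:=h^{1/2}$. Write $b^\circ$ for right multiplication by $b$, and $T$ for the center-valued trace. Then $P\xi=(k^{-1}Pk)^\circ\xi$, so $P$ is tame. Put $f(b)=s(1,b^\circ)$. Lemma \ref{lem:hardy} and linearity give
\[
s(a,b^\circ)=f(k^{-1}akb)=f(bkak^{-1}),\qquad a,b\in\cM.
\]
Hence the positive functional $\nu(x)=f(k^{-1}xk^{-1})$ is a trace, and $\nu=\nu\circ T$ by Dixmier's approximation theorem. So $s(a,b^\circ)=\nu(T(akbk))$. Since $D(a,b^\circ)=T(akbk)T(k^2)^{-1}$, we may take $\rho=\nu(T(k^2)\,\cdot)$.
\end{proof}

The non-equivariant part of the next lemma goes back to Connes \cite{Co73}.

\begin{lemma}\label{lem:chain}
Let $\cF$ be a factor that is semifinite or of Type $\III_0$. Some matrix algebra $\cL$ over $\cF$ has a faithful normal state $\phi$ and unital semifinite subalgebras $M_3\cong\cL_0\subseteq\cL_1\subseteq\cdots$ with weakly dense union, each invariant under $\sigma^\phi$, such that $\phi$ is a trace on $\cL_0$. If $\cF$ has a real structure, all of this can be made invariant under a real structure of $\cL$.
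\end{lemma}

\begin{proof}
We obtain $\cL_0$ by tensoring with $M_3$ at the end. In the semifinite case take a constant sequence.

In Type $\III_0$ we use the discrete decomposition (\cite[\S5.3]{Co73}, \cite[\S XII.3]{Ta03}). There are a faithful normal semifinite weight $\chi$ and $\delta>0$ such that the spectrum of $\sigma^\chi$ meets $[-\delta,\delta]$ only in $0$. The centralizer $\cN$ of $\chi$ is semifinite and properly infinite, and $\cF=\cN\rtimes_\theta\bZ$ with $\theta$ free and ergodic on the center $\cZ=L^\infty(X)$ of $\cN$. In particular $\cZ'\cap\cF=\cN$, and every partial isometry normalizing $\cZ$ acts on $X$ piecewise by powers of $\theta$.

Let $\phi$ be a faithful normal state that factors through the expectation onto $\cN$. The orbit relation $\cR$ of $\theta$ is an increasing union of relations $\cR_n$ with finite classes \cite{CFW81}. Let $\cL_n$ be the weakly closed span of the normalizing partial isometries whose graphs lie in $\cR_n$. The union of the $\cL_n$ is dense. Each is invariant, since $\sigma^\phi$ fixes $\cZ$ pointwise. If $e\in\cZ$ is a fundamental domain for $\cR_n$, then $e$ has central support $1$ in $\cL_n$ and $e\cL_ne=\cN e$. So $\cL_n$ is semifinite.

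Given a real structure $\gamma$, we run this argument in $M_2\otimes\cF$. Its real structure $\tilde\gamma$ applies $\gamma$ entrywise and then exchanges the two basis vectors. The algebra $\cZ\oplus\gamma(\cZ)$ is invariant, as are its relative commutant $\cN\oplus\gamma(\cN)$ and the natural expectation onto it. So $\phi$ can be taken invariant. We need a normalizer joining the two summands.

Choose $x\ne0$ in $E_{10}\otimes\cF$ whose spectrum for the modular group of $\chi\oplus(\chi\circ\gamma)$ lies in a closed interval of length $\delta$. Every $y$ in this corner with spectrum in that interval satisfies $y^*\gamma(\cN)y\subseteq\cN$ and $y\cN y^*\subseteq\gamma(\cN)$. These $y$ form a weakly closed $\gamma(\cN)$--$\cN$ bimodule, which therefore contains the polar part $w_0$ of $x$. By proper infiniteness, the central supports of $w_0^*w_0$ in $\cN$ and of $w_0w_0^*$ in $\gamma(\cN)$ are sums of countably infinitely many copies of these projections. So the bimodule contains a partial isometry $w=\sum a_iw_0b_i$ whose initial and final projections are those central supports. This $w$ normalizes $\cZ\oplus\gamma(\cZ)$.

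Let $\cR$ now be generated by $\theta$, $w$ and their images under $\tilde\gamma$. The corresponding normalizers generate $M_2\otimes\cF$. The first copy of $X$ meets almost every class, and $\cR$ restricts there to the orbit relation of $\theta$. So $\cR$ is again hyperfinite. Repeat the construction using the relations $\cR_n\cap\tilde\gamma(\cR_n)$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\cF$ be an infinite factor with separable predual. There is a non-abelian factor $\cM$ with $\cM\otimes\cB(\ell^2)\cong\cF$, a cyclic and separating vector $\xi$, and a rigid system $\cP$ in $\cM$. If $\cF$ has a real structure, then $\omega$ and $\cP$ can be made invariant under a real structure of $\cM$.
\end{theorem}

\begin{proof}
\textbf{Case 1: Type $\III_\lambda$, $\lambda>0$.} Take $\cM$ from Proposition \ref{prop:lambda}. Start with a countable dense set of tame projections, together with $JQ_0J$ and $JQ_1J$ for their pinning pairs. Then alternate two enlargements. The first is Lemma \ref{lem:sat}. The second adds, for each pair $(P,Q)$ present and each $m$, a finite system on which all boxes satisfy $|s(P,Q)-s_\xi(P,Q)|<1/m$. The union is rigid.

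\textbf{Case 2: the other types.} Take $\cL$, $\phi$ and $\cL_n$ from Lemma \ref{lem:chain}, and let $\xi$ be the vector of $\phi$. We construct projections $1=g_0\ge g_1\ge\cdots$ in the centralizer of $\phi$ and integers $0=n_0<n_1<\cdots$, with $g_j\in\cL_{n_j}$. Put $\cA_j=g_j\cL_{n_j}g_j$. We arrange that
\begin{itemize}
\item $\cA_j$ is finite and $\phi$ has bounded density on it;
\item $g_{j+1}$ commutes with $\cA_j$, and $\phi(g_j-g_{j+1})<2^{-j-2}$.
\end{itemize}
Each $\cA_j$ contains a unital copy of $M_3$, so it has no Type $\mathrm I_2$ summand. It is invariant under $\sigma^\phi$, so its boxes may be computed using $J$ and the normalization of $g_j\xi$. We also choose countable saturated systems $\cP_j$ in $\cA_j$, with $\cP_jg_{j+1}\subseteq\cP_{j+1}$, whose pinned members are strongly dense among the projections of $\cA_j$. Lemmas \ref{lem:sat}, \ref{lem:hardy} and \ref{lem:finite} allow this, with any prescribed finite set included.

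At stage $j$ we treat one pair $P,P'\in\cP_j$. The pairs are scheduled so that the image of every pair from every $\cP_i$ is treated infinitely often. Put $Q=JP'J$ and $c=\la PQ\xi,\xi\ra/\phi(g_j)$.

For $n>n_j$ let $\cC_n=g_j\cL_ng_j$. Let $h$ be the density of $\phi$ for a faithful normal semifinite trace on $\cC_n$, and let $h_j$ be the bounded density on $\cA_j$. Both implement $\sigma^\phi$ on $\cA_j$. So they commute, and $hh_j^{-1}$ commutes with $\cA_j$. Let $r_n$ be the spectral projection of $hh_j^{-1}$ for an interval $[1/R,R]$ so large that $\phi(g_j-r_n)<1/n$. Then $r_n$ lies in the centralizer and commutes with $\cA_j$. Also $r_n\cC_nr_n$ is finite, and $\phi$ has bounded density on it.

Let $D_n$ be the central element that Lemma \ref{lem:finite} assigns to $(Pr_n,JP'r_nJ)$ in this algebra. Write $D_n-cr_n=y_nr_n$, where $y_n$ is a self-adjoint contraction in the center of $\cC_n$. Then
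\[
\phi\big((D_n-cr_n)^2\big)=\la y_n(PQ-c)\xi,r_n\xi\ra\longrightarrow0.
\]
Indeed, $r_n\xi\to g_j\xi$, every weak cluster point of $(y_n)$ is central in the factor $g_j\cL g_j$, and $\la(PQ-c)\xi,g_j\xi\ra=0$.

So for large $n=n_{j+1}$ we may take $g_{j+1}$ to be the spectral projection of $D_n$, in $r_n\cC_nr_n$, for the interval $[c-2^{-j},c+2^{-j}]$. By Lemma \ref{lem:finite}, every box on the full system of $\cA_{j+1}$ has value within $2^{-j}$ of $c$ at the image of $(P,Q)$. By compactness, some finite system forces this within $2^{1-j}$. We include it in $\cP_{j+1}$.

Put $g=\bigwedge_jg_j$, so that $\phi(g)\ge1/2$. Let $\cM=g\cL g$, with vector $g\xi/\|g\xi\|$, and let $\cP=\bigcup_j\cP_jg$. The projection $g$ commutes with each $\cA_j$. So $x\mapsto xg$ is a normal unital $*$-homomorphism $\cA_j\to\cM$, and the images increase to a dense subalgebra. These maps preserve triples summing to $1$. Because $g\xi=JgJ\xi$, they also preserve the relations $PQ\xi=0$. Hence $\cP$ is saturated, its pinned members have dense real span, and each box on $\cP$ pulls back to a box on every $\cP_j$. By the schedule, any two boxes on $\cP$ agree. Finally $\cM\otimes\cB(\ell^2)\cong\cL\otimes\cB(\ell^2)\cong\cF$.

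With a real structure $\gamma$, use invariant traces, so that $h$, $h_j$ and $r_n$ are invariant. Replace $g_{j+1}$ by $g_{j+1}\gamma(g_{j+1})$, which at most doubles the loss. In both cases use the invariant form of Lemma \ref{lem:sat}.
\end{proof}

We now pass from boxes to operators. A \textbf{realization} of $\cP$ consists of a von Neumann algebra $\cN$ with a cyclic and separating unit vector $\eta$, and effect-valued maps $\Phi:\cP\to\cN$ and $\Psi:J\cP J\to\cN'$. Both maps must send triples summing to $1$ to triples summing to $1$, and $\Phi(P)\Psi(Q)\eta=0$ must hold whenever $PQ\xi=0$. The \textbf{ideal} realization is given by the inclusions and $\xi$.

\begin{proposition}\label{prop:realize}
In a realization of a rigid system, all values of $\Phi$ and $\Psi$ are projections. There is a central projection $z$ of $\Phi(\cP)''$ such that $z\eta$ and $(1-z)\eta$ generate orthogonal reducing subspaces $\cK_1$ and $\cK_2$. When non-zero, $\cK_1$ carries a copy of the ideal realization and $\cK_2$ a copy of its complex conjugate, up to normalization of the vectors.
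\end{proposition}

\begin{proof}
The zero relations give $\Phi(0)=\Psi(0)=0$. Applying saturation to vector functionals, we extend $\Phi$ and $\Psi$ to positive unital linear maps on $C^*(\cP)$ and $C^*(J\cP J)$. For any projection $z$ commuting with both ranges, uniqueness of the box gives
\begin{equation}\label{eq:box}
\la z\Phi(a)\Psi(Q)\eta,\eta\ra=\|z\eta\|^2\la aQ\xi,\xi\ra,\qquad a\in C^*(\cP).
\end{equation}

If $Q_0,Q_1$ pin $P$, then $\Phi(P)(1-\Phi(P))$ annihilates $\Psi(Q_0+Q_1)\eta$. Since $\Psi(Q_0+Q_1)$ is invertible, $\Phi(P)$ is a projection. For self-adjoint $a$, consider the quadratic form $\la(\Phi(a^2)-\Phi(a)^2)\eta,\eta\ra$. It is non-negative by Kadison's inequality, and at most $\|a\xi\|^2$ by \eqref{eq:box}. It vanishes on pinned projections, hence on their real span, hence everywhere. So $\Phi$ is a Jordan homomorphism. By \cite[Theorem 3.3]{St65}, there is a central projection $z\in\Phi(\cP)''$ such that $z\Phi$ is a homomorphism and $(1-z)\Phi$ is an anti-homomorphism.

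Suppose $z\ne0$. By \eqref{eq:box}, the map $a\xi\mapsto\Phi(a)z\eta/\|z\eta\|$ identifies $\cH$ with a subspace $\cK_1$ on which $\Phi(P)$ acts as $P$. By \eqref{eq:box} again, the compression of $\Psi(Q)$ to $\cK_1$ is $Q$. So $\cK_1$ reduces $\Psi(Q)$, by Lemma \ref{lem:basic}(1). The same argument on the conjugate Hilbert space treats $1-z$. All values of $\Phi$ and $\Psi$ are projections on $\cK_1\oplus\cK_2$, and this subspace contains the separating vector $\eta$.
\end{proof}

In the real case one more observable removes the ambiguity. A \textbf{real realization} has, in addition, self-adjoint unitaries $\sigma\in\cN$ and $\sigma'\in\cN'$ with
\[
\sigma\eta=\sigma'\eta,\qquad\sigma\Phi(P)\sigma=\Phi(\gamma P),\qquad\sigma'\Psi(Q)\sigma'=\Psi(\gamma Q).
\]
The ideal one has $\eta=2^{-1/2}(e_0\otimes e_0+e_1\otimes e_1)\otimes\xi$, $\Phi(P)=P\oplus\gamma P$ and $\Psi(Q)=Q\oplus\gamma Q$, with $\sigma$ and $\sigma'$ the flips of the two qubits.

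\begin{corollary}\label{cor:real}
In the real case of Theorem \ref{thm:rigid}, all real realizations give the same expectation to every word in $\Phi,\Psi,\sigma,\sigma'$. The ideal one generates $M_2\otimes\cM$ and its commutant.
\end{corollary}

\begin{proof}
The families $(P)$ and $(\bar P)$, $P\in\cP$, generate factors, and they are disjoint. Otherwise $\cM$ would have a conjugate-linear automorphism fixing every self-adjoint element, and so would be abelian. The same holds for $J\cP J$. The family $(\gamma P)$ is unitarily equivalent to $(\bar P)$, so the second claim follows.

Disjointness characterizes $z$ in Proposition \ref{prop:realize}, and shows that $\sigma z\sigma=1-z$. Hence $\|z\eta\|^2=\la z\sigma'\eta,\sigma'\eta\ra=\la\sigma z\sigma\eta,\eta\ra$ equals $1/2$. This determines the expectations of words in $\Phi$ and $\Psi$. Disjointness also gives a projection $z'\in\Psi(J\cP J)''$ that agrees with $z$ on $\cK_1\oplus\cK_2$. The projection $\Theta=(z-z')^2$ vanishes on that subspace, and $\sigma\Theta\sigma=1-\Theta$. So $\Theta\sigma\eta=\sigma\eta$, and $\sigma\eta\perp\cK_1\oplus\cK_2$.

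Every word applied to $\eta$ reduces to $w\eta$ or $w\sigma\eta$, with $w$ a word in $\Phi$ and $\Psi$. The second kind has expectation zero.
\end{proof}

\section{Enforcing contexts}\label{sec:contexts}

A realization requires one effect to occur in several measurements of the same player. A correlation does not ordinarily guarantee this. In this section we show how to enforce it.

\begin{definition}
A \textbf{contextual scenario} gives each player a finite set of \textbf{variables} and a family of sets of variables, called \textbf{contexts}, that includes all singletons. A \textbf{contextual model} is a model whose questions are the contexts $c$, with answers $o\in\{0,1\}^c$, such that each effect $P_k=\sum_{o_k=1}A^c_o$ is independent of the context $c\ni k$, and likewise for Bob's effects $Q_l$.

A contextual model is \textbf{contextually self-tested} if every standard contextual model with the same correlation is projective and has the same state. The version \textbf{up to conjugation} allows convex combinations of the state and its conjugate.
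\end{definition}

The idea is to add, for each variable $P_k$, a component $(1+P_k)\xi$ to the shared vector. Bob can then check every occurrence of $P_k$ against that component.

\begin{theorem}\label{thm:contexts}
Let $\cS$ be a projective contextual model whose variables generate $\cM$ and $\cM'$, and whose vector $\xi\in\cH$ is cyclic for both. Suppose $\cS$ is contextually self-tested (up to conjugation). Then there is a projective model that is self-tested (up to conjugation), with observable algebras $M_n\otimes\cM$ and its commutant, and with a vector cyclic for both. The integer $n$ and the numbers of questions and answers depend only on the contextual scenario.
\end{theorem}

\begin{proof}
By adding variables that are identically zero, we may assume that $|c|+1$ is a power of two for each context $c$. Put $\hat c=\{0\}\sqcup c$. Fix a Hadamard matrix with columns indexed by $\hat c$, whose rows $\ee\in\{\pm1\}^{\hat c}$ all have $\ee_0=1$.

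Let $K$ and $K'$ be the two sets of variables, and let $V=\{0\}\sqcup K\sqcup K'$. On $\bC^V\otimes\bC^V\otimes\cH$ take the normalization of
\begin{equation}\label{eq:star}
e_0\otimes e_0\otimes\xi+\sum_{k\in K}e_k\otimes e_k\otimes(1+P_k)\xi+\sum_{l\in K'}e_l\otimes e_l\otimes(1+Q_l)\xi.
\end{equation}
Alice has three kinds of question.
\begin{itemize}
\item She measures $(p_i)_{i\in V}$, where $p_i=E_{ii}$ on the first factor.
\item For $l\in K'$ she measures either of $2^{-1/2}(p_0-p_l\pm(E_{0l}+E_{l0}))$.
\item For each of her contexts $c$ she measures $\Pi^c_\perp=1-\sum_{i\in\hat c}p_i$ and
\begin{equation}\label{eq:pi}
\Pi^c_{o,\ee}=|\hat c|^{-1}\sum_{i,j\in\hat c}\ee_i\ee_jE_{ij}\otimes A^c_o.
\end{equation}
\end{itemize}
Bob's questions are symmetric. The observable algebras are as stated, and the vector is cyclic for both because the operators $1+P_k$ and $1+Q_l$ are invertible. If $v_k$ is Bob's $E_{k0}$, a direct computation gives
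\begin{equation}\label{eq:steer}
\Pi^c_{o,\ee}\big(v_k^*-t\,p_0'\big)\psi=0,\qquad t=\ee_k(1+o_k),\quad k\in c.
\end{equation}

Now take any standard model with this correlation. The $p_i$ are synchronized with the $p_i'$, and $\Pi^c_\perp=1-\sum_{i\in\hat c}p_i$ by synchronization. Apply Lemma \ref{lem:edge} to the context $\{k\}$, with $\vartheta=\pi/4$ and $t\in\{\pm1,\pm2\}$. It gives a partial isometry $v_k\in\cN'$ from $p_0'$ onto $p_k'$, and shows that Bob's two corresponding measurements have the ideal form. The operator
\[
(v_k^*-tp_0')^*(v_k^*-tp_0')=p_k'-t(v_k+v_k^*)+t^2p_0'
\]
is thus a fixed linear combination of Bob's effects. So the correlation forces \eqref{eq:steer} for every context $c\ni k$.

Summing \eqref{eq:steer} over the answers for $c=\{k\}$ gives $a_k\in p_k\cN p_0$ with $a_k\psi=v_k^*\psi$. Then \eqref{eq:steer} becomes the operator identity
\begin{equation}\label{eq:op}
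\Pi^c_{o,\ee}a_k=\ee_k(1+o_k)\Pi^c_{o,\ee}p_0.
\end{equation}
Define $\pi^c_{o,\ee}=p_0\Pi^c_{o,\ee}p_0$ and $A^c_o=\sum_\ee\pi^c_{o,\ee}$. By \eqref{eq:op},
\[
a_k^*a_k=\sum_{o,\ee}a_k^*\Pi^c_{o,\ee}a_k=\sum_o(1+o_k)^2A^c_o=p_0+3\sum_{o_k=1}A^c_o.
\]
The left side does not involve $c$. Together with the same construction for Bob, we obtain a contextual model on the range $\cH_0$ of $p_0p_0'$, with vector proportional to $p_0\psi$. It is standard, since $p_0\psi=p_0'\psi$.

For a context $c$ of Alice and a context $c'$ of Bob we have $\hat c\cap\hat c'=\{0\}$. So a product of non-null effects for $c$ and $c'$ takes the same value on $\psi$ as on $p_0\psi$. The contextual model therefore has the correlation of $\cS$. By hypothesis it is projective, and its state is that of $\cS$ (or a convex combination of this state and its conjugate).

It remains to reconstruct the whole model. We now have $a_k=u_k(p_0+P_k)$, where $u_k$ is a partial isometry with initial projection $p_0$. Since $p_k\psi=v_ka_k\psi$, its final projection is $p_k$, and $p_k\psi=u_kv_k(1+P_k)p_0\psi$. The symmetric argument supplies $u_l$ and $v_l$ for $l\in K'$. These matrix units identify the space with $\bC^V\otimes\bC^V\otimes\cH_0$, and put $\psi$ in the form \eqref{eq:star}.

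As $\pi^c_{o,\ee}$ lies under the projection $A^c_o$, we have $\Pi^c_{o,\ee}p_0=\Pi^c_{o,\ee}A^c_o$. So \eqref{eq:op} gives $\Pi^c_{o,\ee}u_k=\ee_k\Pi^c_{o,\ee}p_0$. With $u_0=p_0$, this means
\[
\Pi^c_{o,\ee}=\sum_{i,j\in\hat c}\ee_i\ee_ju_i\pi^c_{o,\ee}u_j^*.
\]
These operators sum to $\sum_{i\in\hat c}p_i$. Taking the $(i,0)$ entry and multiplying by $A^c_o$ gives $\sum_\ee\ee_i\pi^c_{o,\ee}=\delta_{i0}A^c_o$. The Hadamard matrix is invertible, so $\pi^c_{o,\ee}=|\hat c|^{-1}A^c_o$, which is \eqref{eq:pi}.

The model is thus projective. The expectation of each word is a fixed real linear combination of expectations of words in the contextual model. Lemma \ref{lem:basic}(3) finishes the proof.
\end{proof}

\section{The factors that can be self-tested}\label{sec:main}

We now encode a rigid system in one finite contextual scenario. Each player receives two copies of $\ell^2$, a \textbf{clock} and a \textbf{tape}. The tape stores the projections of the system. As the clock advances, reading heads move along the tape and check the relations one at a time. Their program is stored in the digits of a single real number, which the correlation fixes.

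We describe the scenario through its ideal model. To use an operator with finite spectrum as a variable means to use its spectral projections, placed in one context. To \textbf{link} some commuting operators means to make them a context. In any standard contextual model with the ideal correlation, the following rules hold.
\begin{itemize}
\item[(R1)] An effect $A^c_o$ that vanishes in the ideal model vanishes.
\item[(R2)] If $P_k$ is a projection, then $P_kA^c_o=o_kA^c_o$ for $k\in c$. So $P_k$ commutes with every variable linked to it. If $k,l,m$ are linked and $P_m=P_kP_l$ in the ideal model, the same equation holds.
\item[(R3)] Suppose some linked variables are projections. A further variable in their context that is ideally a function of them is that same function of them.
\end{itemize}
Rule (R1) holds because the vector is separating. Rule (R2) holds because $A^c_o$ lies under $P_k$ or $1-P_k$, and (R3) follows from the first two. To \textbf{adjoin} a function of commuting variables means to add it as a variable and link it with them.

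\begin{proposition}\label{prop:code}
There is a contextual scenario with the following property. For each $(\cM,\xi,\cP)$ as in Theorem \ref{thm:rigid}, it has a projective model that is contextually self-tested up to conjugation. Its variables generate $\cB(\ell^2\otimes\ell^2)\otimes\cM$ and the commutant, and its vector is cyclic for both. In the real case, a second fixed scenario does the same without conjugation, with $M_2\otimes\cM$ in place of $\cM$.
\end{proposition}

\begin{proof}
Let $(\Phi_0,\Psi_0,\eta_0)$ be the ideal realization, or the ideal real realization. Put $\kappa=2^{-19}$, $\lambda_n=(1-\kappa^2)\kappa^{2n}$ and $\Omega=\sum_{n\ge0}\lambda_n^{1/2}e_n\otimes e_n$. The ideal vector is $\Omega\otimes\Omega\otimes\eta_0$, where the first $\Omega$ joins the two clocks and the second joins the two tapes. We introduce the variables in stages. At each stage we determine them in an arbitrary standard contextual model with the ideal correlation and vector $\psi$.

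\textbf{Step 1: the registers.} On each register, each player has the measurement that sorts $n$ into zero, odd, or positive even. Each also has, for $j=0,1$,
\[
X_j=\sum_{n\equiv j\ (\mathrm{mod}\ 2)}(E_{n,n+1}+E_{n+1,n}).
\]
We run two-outcome edge tests with $t=\kappa$ and Alice's observable $X_j$. For $j=0$ the pair $(p,q)$ is (even, odd), and for $j=1$ it is (odd, positive even). Bob has the required observables $B_\pm$ as variables. Each player's clock variables are linked, one at a time, with each of that player's tape variables.

In the arbitrary model, Lemma \ref{lem:edge} gives $u_j$ and $v_j$ with $X_j=u_j+u_j^*$. By \eqref{eq:mirror}, Bob's observable $X_j'$ satisfies
\[
\la X_j'\psi,X_j\psi\ra=\kappa\la X_j'p\psi,v_jp\psi\ra+\kappa^{-1}\la X_j'q\psi,v_j^*q\psi\ra.
\]
The ideal value is $\kappa\|p\psi\|^2+\kappa^{-1}\|q\psi\|^2$. So $X_j'p\psi=v_jp\psi$ and $X_j'q\psi=v_j^*q\psi$, by equality in the Cauchy--Schwarz inequality. The answer $0$ of $X_j'$ is synchronized with $1-p-q$. Hence this measurement is the spectral measurement of $v_j+v_j^*$.

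The operators $S=u_0+u_1$ and $S'=v_0+v_1$ are isometries. The projection $e=1-SS^*$ is the effect for the answer zero, and $\psi=e\psi+\kappa SS'\psi$. Iterating gives $\psi=\sum_n\kappa^n(SS')^ne\psi$. Since $\psi$ is separating, $S$ and $S'$ are therefore multiples of the unilateral shift. The two registers commute by (R2). So the space factors, with
\[
\cN=\cB(\ell^2\otimes\ell^2)\otimes\cN_1,\qquad\psi=\Omega\otimes\Omega\otimes\eta,
\]
where $\eta$ is cyclic and separating for $\cN_1$. All the variables so far have their ideal form.

\textbf{Step 2: the program.} List $\cP$ as $P_0,P_1,\dots$, allowing repetitions, and put $Q_i=JP_iJ$. In the real case arrange that $P_{2i+1}=\gamma P_{2i}$. There are six heads $h\in\{1,2,3,1',2',3'\}$. A \textbf{check} is a choice of indices $i_h$ with
\[
P_{i_1}+P_{i_2}+P_{i_3}=1,\qquad Q_{i_{1'}}+Q_{i_{2'}}+Q_{i_{3'}}=1,\qquad P_{i_1}Q_{i_{1'}}\xi=0.
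\]
Every relation in the definition of a realization is part of some check.

The operators $g_0=X_0$ and $g_1=X_1+E_{00}$ are involutive permutations of the basis, and together they act transitively. Choose instructions $g^h_n\in\{1,g_0,g_1\}$, and put $w^h_0=1$ and $w^h_{n+1}=g^h_nw^h_n$. By transitivity we can do this, and choose a set $F$ of times, so that the tuples $((w^h_n)^{-1}(0))_h$ with $n\in F$ are exactly the checks.

Let $I(h,j,g)$ be the union of the pairs $\{n,n+1\}$ with $n\equiv j\pmod2$ and $g^h_n=g$. Let $d_n\in\{0,\dots,2^{37}-1\}$ record which of these $36$ sets and $F$ contain $n$. Since $\kappa^2<2^{-37}$, the number $x=\sum_n\lambda_nd_n$ determines the sequence $(d_n)$ among all sequences of such digits.

\textbf{Step 3: the digits.} Give each player the variable $\sum_nd_nE_{nn}$ on the clock, called $D$, and on the tape, called $\tilde D$. Link Alice's $D$ with each tape variable from Step 1, and her $\tilde D$ with each clock variable from Step 1. Adjoin $g_0\otimes g_0$, $g_1\otimes g_1$ and $E_{00}\otimes E_{00}$, and link each of them with the new variable $\Delta=\sum_nE_{nn}\otimes E_{nn}$. Finally link $D$, $\tilde D$ and $\Delta$.

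In the arbitrary model, $\Delta$ commutes with $g_0\otimes g_0$ and $g_1\otimes g_1$, and dominates $E_{00}\otimes E_{00}$. So it dominates its ideal value. The expectations agree, so the two are equal.

The effects $D_a$ and $\tilde D_a$ for the digit $a$ are synchronized with Bob's, so they are projections. By (R2), $D_a$ acts trivially on the tape, $\tilde D_b$ acts trivially on the clock, and the two commute. Hence their diagonal entries $D_a(n),\tilde D_b(m)\in\cN_1$ commute. For $a\ne b$ we have $D_a\tilde D_b\Delta=0$, so $D_a(n)\tilde D_b(n)=0$. Therefore
\[
D_a(n)=D_a(n)\tilde D_a(n)=\tilde D_a(n).
\]
So the $D_a(n)$ are commuting projections, and $D_a$ and $\tilde D_a$ are diagonal by Lemma \ref{lem:basic}(1).

Put $\hat x=\sum_{n,a}\lambda_n\,a\,D_a(n)$. The correlation gives
\[
\la\hat x\eta,\eta\ra=\la D\psi,\psi\ra=x,\qquad\la\hat x^2\eta,\eta\ra=\la D\tilde D\psi,\psi\ra=x^2.
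\]
Hence $\hat x=x$. Evaluating at the characters of the algebra generated by the $D_a(n)$ shows that $D_a(n)=\delta_{a,d_n}$. So $D$ and $\tilde D$ are ideal, and by synchronization so are Bob's copies.

\textbf{Step 4: the heads.} We describe Alice's variables. Bob's are defined in the same way from $\Psi_0(Q_i)$ and the primed heads. Adjoin the clock projections $1_F$ and $1_{I(h,j,g)}$, which are functions of $D$. Then adjoin
\[
f=1_F\otimes E_{00},\qquad G(h,j,g)=X_j1_{I(h,j,g)}\otimes g.
\]
These are ideal in the arbitrary model, by (R3). For $h=1,2,3$ add the variable
\[
Y_h=\sum_{n,i}E_{nn}\otimes E_{ii}\otimes\Phi_0\big(P_{(w^h_n)^{-1}(i)}\big),
\]
and link it with each $G(h,j,g)$. Add the single variable $Y^0=Y_h(E_{00}\otimes1)$, which does not depend on $h$, and the variables $Y_h^F=Y_hf$. Add the contexts
\[
\{Y^0,Y_h,E_{00}\otimes1\},\qquad\{Y^F_h,Y_h,f\},\qquad\{Y_1^F,Y_2^F,Y_3^F,f\}.
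\]

In the arbitrary model, $Y_h$ commutes with $E_{00}\otimes1$ and with the $G(h,j,g)$. A suitable $G(h,j,g)$ carries $E_{nn}\otimes1$ to $E_{n+1,n+1}\otimes1$, so $Y_h$ commutes with every $E_{nn}\otimes1$. Its diagonal entries $y_h(n,i)\in\cN_1$ satisfy $y_h(n+1,g^h_n(i))=y_h(n,i)$. By (R2), $y_h(0,i)=:y_i$ does not depend on $h$. Therefore
\[
y_h(n,i)=y_{(w^h_n)^{-1}(i)},\qquad Y_h^F=\sum_{n\in F}E_{nn}\otimes E_{00}\otimes y_h(n,0).
\]
Define Bob's effects $y_i'$ similarly. By (R1), $Y_1^F+Y_2^F+Y_3^F=f$, and likewise for Bob. The correlation also gives $\la Y_1^FY^F_{1'}\psi,\psi\ra=0$. So for every check,
\[
y_{i_1}+y_{i_2}+y_{i_3}=1,\qquad y'_{i_{1'}}+y'_{i_{2'}}+y'_{i_{3'}}=1,\qquad y_{i_1}y'_{i_{1'}}\eta=0.
\]
The triples $(P,1-P,0)$ show that $y_i$ depends only on $P_i$, and $y_i'$ only on $Q_i$. Thus $\Phi(P_i)=y_i$ and $\Psi(Q_i)=y_i'$ define a realization.

By Proposition \ref{prop:realize}, the $y_i$ and $y_i'$ are projections. So each $Y_h$ is diagonal, by Lemma \ref{lem:basic}(1). Every variable is now a projection given by its ideal formula, with $\Phi,\Psi$ in place of $\Phi_0,\Psi_0$. These formulas and $\Omega$ have real coefficients. Proposition \ref{prop:realize} therefore shows that the state is a convex combination of the ideal state and its conjugate.

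\textbf{Step 5: the real case.} Add the variable $\sigma$ and link it with each variable from Step 1. Adjoin $1\otimes g_0\otimes\sigma$ and link it with $Y^0$. Do the same for Bob with $\sigma'$. In the arbitrary model, the spectral effects of $\sigma$ and $\sigma'$ are synchronized. By (R2) they act trivially on the registers, and $\sigma y_{2i}\sigma=y_{2i+1}$ and $\sigma'y'_{2i}\sigma'=y'_{2i+1}$. So the realization is real, and Corollary \ref{cor:real} determines the state.

The lists of variables and contexts do not depend on $\cM$. In the ideal model, the register variables and $Y^0$, together with $\sigma$ in the real case, generate the stated algebra. The same holds for Bob.
\end{proof}

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $\cF$ be an infinite factor with separable predual.
\begin{enumerate}
\item There is a projective model with at most $n_0$ questions and answers that is self-tested up to conjugation, in which Alice's observable algebra is isomorphic to $\cF$, Bob's is its commutant, and the vector is cyclic for both.
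\item If $\cF$ has an involutive $*$-anti-automorphism, this model can be chosen to be self-tested. If it has none, $\cF$ is not the observable algebra of any self-tested model.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:rigid}, Proposition \ref{prop:code} and Theorem \ref{thm:contexts} in turn. Alice's algebra is a matrix algebra over $\cB(\ell^2\otimes\ell^2)\otimes\cM$, so it is isomorphic to $\cF$. This proves (1) and the first half of (2).

If a model is self-tested, its state equals the state of the conjugate model, so it is real on words. The identity map on the vectors $w\psi$ then extends to an antiunitary involution $\Gamma$ of the cyclic subspace. This $\Gamma$ commutes with every effect, so $\Ad\Gamma$ is a real structure on each observable algebra.
\end{proof}

\begin{corollary}
Every infinite AFD factor with separable predual is the observable algebra of a self-tested model. So is $L(G)\otimes\cB(\ell^2)$, for every countable group $G$ with infinite conjugacy classes.
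\end{corollary}

\begin{proof}
Conjugation of coefficients is a real structure on $L(G)\otimes\cB(\ell^2)$ and on $\cB(\ell^2)$. This also covers the AFD factor of Type $\mathrm{II}_\infty$, by taking $G$ amenable. An AFD factor of Type $\III$ is a crossed product $L^\infty(X)\rtimes\bZ$ \cite[Chapter XVIII]{Ta03}. There, conjugating functions and fixing the implementing unitary defines a real structure.
\end{proof}

\end{document}
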